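\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Spt}{\mathrm{Sp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{$K(1)$-local Rigidity Theorem}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem{rem}[thm]{Remark}

\title[A short proof of $K(1)$-local rigidity]{A short proof of the rigidity of the $K(1)$-local stable homotopy category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ishak's theorem that the $K(1)$-local stable homotopy category is rigid at $p=2$. The main point is that a $K(1)$-local spectrum with five consecutive trivial homotopy groups is trivial. This reduces the comparison of two models to the three classes $\eta^2$, $\nu$ and $\sigma$.
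\end{abstract}

\maketitle

\section*{Introduction}

A stable model category has a triangulated homotopy category, and in general the passage from the first to the second loses information. The homotopy category is called \emph{rigid} if its triangulated structure nevertheless determines the model category up to Quillen equivalence.

Schwede proved that the stable homotopy category is rigid, first at the prime $2$ \cite{Sch01} and then integrally \cite{Sch07}. For its chromatic localisations the answer depends on the prime. The $E(1)$-local category has an exotic model for $p\geq 5$ \cite{Fra96,Pat17}, whereas Roitzheim showed that it is rigid for $p=2$ \cite{Roi07}. An equivariant version of her result is proved in \cite{PR20}. Building on Roitzheim's calculations, Ishak \cite{Ish19} obtained the theorem that we reprove here.

\begin{mainthm}
Let $p=2$ and let $\cC$ be a stable model category. If there is an equivalence of triangulated categories
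\[
\Phi\colon \Ho(L_{K(1)}\Spt)\longrightarrow \Ho(\cC),
\]
then there is a Quillen equivalence between $L_{K(1)}\Spt$ and $\cC$.
\end{mainthm}

As in the earlier work, we start from the left Quillen functor $\Spt\to\cC$ that takes the sphere to $\Phi(\bS^0)$. One must show that it inverts the Adams self-map of the mod-$2$ Moore spectrum $M$, and then that it induces an equivalence on the local category. In \cite{Ish19} both steps rest on computations from \cite{Roi07}. The first uses an analysis of the local endomorphisms of $M$ in degree $8$. The second follows the homotopy of the local sphere through degrees $0$ to $9$, including the classes $y_0$, $y_1$ and $\mu$, and then passes to $M$ in order to use $8$-fold periodicity.

We need neither computation. For the first step, we observe that the effect of a degree $8$ self-map of $M$ on $K(1)$-homology is determined by its composite from the bottom cell to the top cell (Lemma \ref{adams}). For the second, we show that five consecutive trivial homotopy groups force a $K(1)$-local spectrum to vanish (Theorem \ref{gap}). It is then enough to look at the local sphere in degrees $2$ to $7$, where three groups are zero and three are cyclic. The classes $y_0$, $y_1$, $\mu$, their relations and the Toda bracket for $\mu$ play no role, and no group of self-maps of $M$ is computed. The argument also reproves Roitzheim's theorem (Remark \ref{E1}).

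Several ideas are borrowed. Following the Hopf classes through the relations in \eqref{relations} below is the method of \cite{Sch01,Roi07}. Lemma \ref{adams} is modelled on Adams' argument for \cite[Lemma 12.5]{Ada66}. The check of $2$-completeness and the final formal step with the compact generator $M$ are as in \cite{Ish19}. Theorem \ref{gap} rests on the familiar local unipotence of Adams operations on mod-$p$ $K$-homology (compare \cite{Bou85}). It can also be deduced from the $v_1$-self map of Davis and Mahowald \cite{DM81}, and may well be known to experts. Our contribution is its use in the rigidity problem.

Sections \ref{s:model} and \ref{s:chromatic} state the standard results that we quote. Section \ref{s:gap} proves the vanishing criterion. We construct the Quillen adjunction in Section \ref{s:pair} and show in Section \ref{s:equivalence} that it is an equivalence.

\section{Stable model categories}\label{s:model}

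Our reference for model categories is \cite{Hov99}; in particular they have all small limits and colimits. A Quillen adjunction between stable model categories induces an adjunction of exact functors between their homotopy categories. We write $\Spt$ for spectra with the stable model structure of \cite{BF78}, and $L_{K(1)}\Spt$ for its left Bousfield localisation at the $K(1)_*$-isomorphisms.

\begin{thm}[{\cite[Theorem 5.1]{SS02}}]\label{universal}
For every fibrant and cofibrant object $X$ of a stable model category $\cC$ there is a Quillen adjunction
\[
X\wedge-\colon \Spt\rightleftarrows \cC :\Hom(X,-)
\qquad\text{with}\qquad X\wedge\bS^0\cong X.
\]
\end{thm}

The derived functors are denoted $X\wedge^L-$ and $\RHom(X,-)$. The next lemma is a case of a general property of left Bousfield localisations.

\begin{lemma}[{\cite[Proposition 7.8]{BR11}, \cite[Lemma 4.1]{PR20}}]\label{factor}
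If the spectrum $\RHom(X,B)$ is $K(1)$-local for every $B\in\cC$, then the same functors form a Quillen adjunction $L_{K(1)}\Spt\rightleftarrows\cC$.
\end{lemma}

\section{Chromatic homotopy theory at the prime 2}\label{s:chromatic}

\begin{notation}
We fix $p=2$ and put $L=L_{K(1)}$, $L_1=L_{E(1)}$ and $\cK=\Ho(L_{K(1)}\Spt)$. The objects of $\cK$ are all spectra, and its graded morphism groups are $[A,B]^{\cK}_n=[\Sigma^nA,LB]^{\Spt}$. A map of spectra and its image in $\cK$ have the same name. The Moore spectrum $M$ is defined by the exact triangle
\begin{equation}\label{moore}
\bS^0\xrightarrow{\ 2\ }\bS^0\xrightarrow{\ i\ }M\xrightarrow{\ q\ }\bS^1 .
\end{equation}
We have $K(1)\simeq KU\wedge M$, so $\pi_nK(1)$ is $\bZ/2$ for even $n$ and zero for odd $n$. The Adams map, which is a $K(1)_*$-isomorphism, is denoted $v\colon\Sigma^8M\to M$.
\end{notation}

\begin{thm}[{\cite[2.5, 4.8, 2.11 and 4.3]{Bou79}}]\label{bousfield}
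Let $W$ be a spectrum.
\begin{itemize}
\item[(a)] $W$ is $2$-complete if and only if its homotopy groups are $\mathrm{Ext}$-$2$-complete.
\item[(b)] If $W$ is $2$-local, then it is $E(1)$-local if and only if the map $v^*\colon[M,W]^{\Spt}_n\to[M,W]^{\Spt}_{n+8}$ is bijective for all $n$.
\item[(c)] $LW\simeq(L_1W)^\wedge_2$.
\item[(d)] There is a fibre sequence $L\bS^0\to KO^\wedge_2\xrightarrow{\psi^3-1}KO^\wedge_2$, where the Adams operation $\psi^3$ is a self-equivalence of $KO^\wedge_2$.
\end{itemize}
\end{thm}

\begin{lemma}[{\cite[Theorem 7.3]{HS99}}]\label{generator}
The object $M$ is a compact generator of $\cK$. That is, $[M,-]^{\cK}_*$ preserves coproducts and detects isomorphisms, and the only localising subcategory containing $M$ is $\cK$.
\end{lemma}

Let $\eta$, $\nu$, $\sigma$ be the Hopf classes in the $2$-primary part of $\pi_*\bS^0$, of orders $2$, $8$, $16$. We use four classical relations in $\Ho(\Spt)$:
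\begin{equation}\label{relations}
2\cdot\mathrm{id}_M=i\eta q,\qquad 4\nu=\eta^3,\qquad 8\sigma\in\langle\nu,8,\nu\rangle,\qquad qvi=8\sigma .
\end{equation}
For the first three see \cite{Tod62,Sch01}, the bracket being \cite[Lemmas 5.13 and 5.14]{Tod62}. For the last see \cite[Lemma 12.5 and the proof of Theorem 12.13]{Ada66}.

We also use the following homotopy groups. They can be read off from Theorem \ref{bousfield}(d); for the generators see \cite[Theorem 8.15]{Rav84}.
\begin{equation}\label{groups}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c}
n & 2 & 3 & 4,\,5,\,6 & 7 & 8\\ \hline
\pi_nL\bS^0 & \bZ/2\{\eta^2\} & \bZ/8\{\nu\} & 0 & \bZ/16\{\sigma\} & \bZ/2\{\eta\sigma\}
\end{array}
\end{equation}
Finally, Wood's theorem states that $KO\wedge C\eta\simeq KU$, where $C\eta$ is the cofibre of $\eta$; see \cite[Section 3]{Mat16}.

\section{From five homotopy groups to all of them}\label{s:gap}

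\begin{thm}\label{gap}
If $Z$ is a $K(1)$-local spectrum and $\pi_nZ=0$ for five consecutive values of $n$, then $Z\simeq *$.
\end{thm}

\begin{proof}
After a shift, $\pi_nZ=0$ for $3\leq n\leq 7$. The spectrum $Y=C\eta\wedge M$ has its cells in dimensions $0$ to $3$, so
\[
\pi_6(Y\wedge Z)=\pi_7(Y\wedge Z)=0 .
\]
By Wood's theorem $KO^\wedge_2\wedge Y\simeq KU\wedge M\simeq K(1)$, and we regard $\theta=(\psi^3-1)\wedge Y$ as a self-map of $K(1)$. Theorem \ref{bousfield}(d) gives a fibre sequence
\[
L\bS^0\wedge Y\wedge Z\longrightarrow K(1)\wedge Z\xrightarrow{\ \theta\wedge Z\ }K(1)\wedge Z .
\]
The last two terms are $K(1)$-module spectra, so all three terms are $K(1)$-local. So is $Y\wedge Z$, because $Y$ is finite. The $K(1)_*$-isomorphism $Y\wedge Z\to L\bS^0\wedge Y\wedge Z$ is therefore an equivalence, and the long exact sequence shows that $\theta$ is injective on $K(1)_6Z$ and $K(1)_7Z$.

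On the other hand, for any spectrum $W$, each element of $K(1)_*W$ is killed by a power of $\theta$. Indeed, the spectra with this property are closed under shifts, coproducts and cofibres, so it suffices to consider $W=\bS^0$. There the equivalence $1+\theta=\psi^3\wedge Y$ acts as the identity, since the groups $0$ and $\bZ/2$ have no other automorphism.

It follows that $K(1)_6Z=K(1)_7Z=0$. As $K(1)$ is $2$-periodic, the local spectrum $Z$ is $K(1)$-acyclic, hence trivial.
\end{proof}

\section{The Quillen adjunction}\label{s:pair}

Let $\Phi\colon\cK\to\Ho(\cC)$ be a triangulated equivalence, and choose a fibrant and cofibrant object $X$ representing $\Phi(\bS^0)$. Theorem \ref{universal} gives an exact functor and its right adjoint,
\[
F=\Phi^{-1}(X\wedge^L-)\colon\Ho(\Spt)\rightleftarrows\cK : G=\RHom(X,\Phi(-)).
\]
We fix an isomorphism $F(\bS^0)\cong\bS^0$. Since $F(2)=2$, it extends to an isomorphism between the image under $F$ of the triangle \eqref{moore} and the triangle \eqref{moore} in $\cK$. Using these isomorphisms and their suspensions as identifications, we have
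\[
F(\bS^n)=\bS^n,\qquad F(\Sigma^nM)=\Sigma^nM,\qquad F(i)=i,\qquad F(q)=q .
\]
In particular $F$ induces a homomorphism $\pi_*\bS^0\to\pi_*L\bS^0$ of graded-commutative rings.

\begin{lemma}\label{hopf}
We have $F(\eta^2)=\eta^2$, $F(4\nu)=4\nu$ and $F(8\sigma)=8\sigma$.
\end{lemma}

\begin{proof}
Applying $F$ to the first relation in \eqref{relations} gives $iF(\eta)q=2\cdot\mathrm{id}_M=i\eta q$ in $\cK$. Let $x\in\pi_1L\bS^0$ satisfy $2x=0$. As a map $\bS^2\to\bS^1$ it lifts through $q$, so $iF(\eta)x=i\eta x$. The kernel of $i_*$ on $\pi_2L\bS^0$ is $2\pi_2L\bS^0=0$, and hence $F(\eta)x=\eta x$. Taking $x=F(\eta)$ and then $x=\eta$, we find
\[
F(\eta)^2=\eta F(\eta)=F(\eta)\eta=\eta^2,
\qquad\text{so}\qquad
F(4\nu)=F(\eta)^3=F(\eta)\eta^2=\eta^3=4\nu .
\]
Thus $F(\nu)=k\nu$ with $k$ odd. Exact functors preserve Toda brackets, so the bracket $\langle k\nu,8,k\nu\rangle$ formed in $\cK$ contains $F(8\sigma)$. By linearity in the outer entries it also contains $k^2\cdot8\sigma=8\sigma$. Its indeterminacy is zero because $\pi_4L\bS^0=0$.
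\end{proof}

\begin{lemma}\label{adams}
The map $F(v)\colon\Sigma^8M\to M$ is an isomorphism in $\cK$.
\end{lemma}

\begin{proof}
Since $v$ is a $K(1)_*$-isomorphism, it is enough to show that $d=F(v)-v$ is zero on $K(1)$-homology. By \eqref{relations} and Lemma \ref{hopf},
\[
qdi=F(8\sigma)-8\sigma=0 .
\]
The triangle \eqref{moore} therefore gives $di=ix$ and $qd=yq$ for some $x,y\in\pi_8L\bS^0=\{0,\eta\sigma\}$. Both $x$ and $y$ are zero on $K(1)$-homology, as $\eta$ has odd degree. So $d_*i_*=0$ and $q_*d_*=0$. In the exact sequence
\[
\pi_nK(1)\xrightarrow{\ i_*\ }K(1)_nM\xrightarrow{\ q_*\ }\pi_{n-1}K(1),
\]
the map $i_*$ is surjective for even $n$ and $q_*$ is injective for odd $n$. Hence $d_*=0$ in every degree.
\end{proof}

\begin{cor}\label{quillen}
The functors $X\wedge-\colon L_{K(1)}\Spt\rightleftarrows\cC:\Hom(X,-)$ form a Quillen adjunction.
\end{cor}

\begin{proof}
As $\Phi$ is essentially surjective, Lemma \ref{factor} reduces us to showing that $W=G(A)$ is $K(1)$-local for each $A\in\cK$. We apply Theorem \ref{bousfield}. By adjunction $\pi_*W\cong\pi_*LA$, so $W$ is $2$-complete by (a) and (c), and in particular $2$-local. Again by adjunction, $v^*$ on $[M,W]^{\Spt}_*$ corresponds to $F(v)^*$ on $[M,A]^{\cK}_*$, so $W$ is $E(1)$-local by Lemma \ref{adams} and (b). Now (c) gives $LW\simeq(L_1W)^\wedge_2\simeq W$.
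\end{proof}

\section{The Quillen equivalence}\label{s:equivalence}

Composing the derived adjunction of Corollary \ref{quillen} with $\Phi^{-1}$ and $\Phi$, we get an adjunction of exact functors
\[
\bar F\colon\cK\rightleftarrows\cK:\bar G,\qquad\text{with unit}\quad u_A\colon A\to\bar G\bar F(A).
\]
The composite of $\bar F$ with the localisation $\Ho(\Spt)\to\cK$ is $F$.

\begin{prop}\label{unit}
The map $u_{\bS^0}$ is an isomorphism.
\end{prop}

\begin{proof}
By adjunction, the map that $u_{\bS^0}$ induces on $[\bS^0,-]^{\cK}_n$ is
\[
\bar F\colon\pi_nL\bS^0\longrightarrow\pi_nL\bS^0 .
\]
By Lemma \ref{hopf} it sends each of $\eta^2$, $\nu$, $\sigma$ to an odd multiple of itself, so by \eqref{groups} it is bijective for $2\leq n\leq7$. If $Z$ is the cofibre of $u_{\bS^0}$, then $\pi_nLZ=0$ for $3\leq n\leq 7$. Theorem \ref{gap} shows that $LZ\simeq *$.
\end{proof}

The Rigidity Theorem now follows formally.

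\begin{thm}\label{main}
The adjunction of Corollary \ref{quillen} is a Quillen equivalence.
\end{thm}

\begin{proof}
Since $\bar F(M)=M$, there is a natural isomorphism $[M,\bar G(-)]^{\cK}_*\cong[M,-]^{\cK}_*$. By Lemma \ref{generator}, it follows that $\bar G$ preserves coproducts and reflects isomorphisms. The left adjoint $\bar F$ also preserves coproducts, so the objects $A$ for which $u_A$ is invertible form a localising subcategory. It contains $\bS^0$ by Proposition \ref{unit}, hence it contains $M$, and so it is all of $\cK$.

By the triangle identity $\bar G$ takes the counit to an isomorphism, so the counit is invertible too. Thus $\bar F$ is an equivalence, and so is the derived functor $X\wedge^L-\cong\Phi\bar F$. This means that the adjunction is a Quillen equivalence \cite[Proposition 1.3.13]{Hov99}.
\end{proof}

\begin{rem}\label{E1}
Replacing $\cK$ by $\Ho(L_1\Spt)$ gives a proof of Roitzheim's theorem \cite{Roi07}. The groups \eqref{groups} are the same for $L_1\bS^0$, and $M$ is rationally trivial, so Lemmas \ref{hopf} and \ref{adams} carry over. The Quillen adjunction then comes from Theorem \ref{bousfield}(b) alone. The $E(1)$-local cofibre $Z$ of $u_{\bS^0}$ again has $\pi_nZ=0$ for $3\leq n\leq7$. The spectrum $Y\wedge Z$ is $E(1)$-local and $2$-complete, hence $K(1)$-local, so the proof of Theorem \ref{gap} gives $K(1)_*Z=0$. Moreover $Z$ is rationally trivial, because $\pi_*L_1\bS^0\otimes\mathbb{Q}$ is spanned by the identity, which $\bar F$ preserves. Hence $Z\simeq *$, and one concludes as in Theorem \ref{main} with the compact generator $\bS^0$ in place of $M$.
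\end{rem}

\begin{thebibliography}{Hov99}

\bibitem[Ada66]{Ada66} J.~F. Adams, \emph{On the groups $J(X)$. IV}, Topology \textbf{5} (1966), 21--71.

\bibitem[BR11]{BR11} D.~Barnes and C.~Roitzheim, \emph{Local framings}, New York J. Math. \textbf{17} (2011), 513--552.

\bibitem[Bou79]{Bou79} A.~K. Bousfield, \emph{The localization of spectra with respect to homology}, Topology \textbf{18} (1979), 257--281.

\bibitem[Bou85]{Bou85} A.~K. Bousfield, \emph{On the homotopy theory of $K$-local spectra at an odd prime}, Amer. J. Math. \textbf{107} (1985), 895--932.

\bibitem[BF78]{BF78} A.~K. Bousfield and E.~M. Friedlander, \emph{Homotopy theory of $\Gamma$-spaces, spectra, and bisimplicial sets}, Lecture Notes in Math. 658, Springer, 1978, 80--130.

\bibitem[DM81]{DM81} D.~M. Davis and M.~Mahowald, \emph{$v_1$- and $v_2$-periodicity in stable homotopy theory}, Amer. J. Math. \textbf{103} (1981), 615--659.

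\bibitem[Fra96]{Fra96} J.~Franke, \emph{Uniqueness theorems for certain triangulated categories possessing an Adams spectral sequence}, preprint, 1996.

\bibitem[Hov99]{Hov99} M.~Hovey, \emph{Model categories}, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

\bibitem[HS99]{HS99} M.~Hovey and N.~P. Strickland, \emph{Morava $K$-theories and localisation}, Mem. Amer. Math. Soc. \textbf{139} (1999), no.~666.

\bibitem[Ish19]{Ish19} J.~Ishak, \emph{Rigidity of the $K(1)$-local stable homotopy category}, Homology Homotopy Appl. \textbf{21} (2019); arXiv:1807.03175.

\bibitem[Mat16]{Mat16} A.~Mathew, \emph{The homology of tmf}, Homology Homotopy Appl. \textbf{18} (2016), no.~2, 1--29.

\bibitem[Pat17]{Pat17} I.~Patchkoria, \emph{On exotic equivalences and a theorem of Franke}, Bull. Lond. Math. Soc. \textbf{49} (2017), 1085--1099.

\bibitem[PR20]{PR20} I.~Patchkoria and C.~Roitzheim, \emph{Rigidity and exotic models for $v_1$-local $G$-equivariant stable homotopy theory}, Math. Z. \textbf{295} (2020); numbering as in arXiv:1705.03855.

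\bibitem[Rav84]{Rav84} D.~C. Ravenel, \emph{Localization with respect to certain periodic homology theories}, Amer. J. Math. \textbf{106} (1984), 351--414.

\bibitem[Roi07]{Roi07} C.~Roitzheim, \emph{Rigidity and exotic models for the $K$-local stable homotopy category}, Geom. Topol. \textbf{11} (2007), 1855--1886.

\bibitem[Sch01]{Sch01} S.~Schwede, \emph{The stable homotopy category has a unique model at the prime $2$}, Adv. Math. \textbf{164} (2001), 24--40.

\bibitem[Sch07]{Sch07} S.~Schwede, \emph{The stable homotopy category is rigid}, Ann. of Math. \textbf{166} (2007), 837--863.

\bibitem[SS02]{SS02} S.~Schwede and B.~Shipley, \emph{A uniqueness theorem for stable homotopy theory}, Math. Z. \textbf{239} (2002), 803--828.

\bibitem[Tod62]{Tod62} H.~Toda, \emph{Composition methods in homotopy groups of spheres}, Ann. of Math. Stud. 49, Princeton Univ. Press, 1962.

\end{thebibliography}

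\end{document}
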